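# Components and embedded components of wide-matrix schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draisma, Eggermont and Farooq proved that the number of symmetric-group orbits on the components of a symmetric wide-matrix scheme is eventually a quasipolynomial. We prove quasipolynomiality for the whole permutation representation on components, graded by dimension. We also count components for chains that are invariant only under increasing maps. Both results follow from a structure theorem for all associated primes of finitely generated OI-modules. Finally, we show that quasipolynomiality fails for embedded primes. The same construction disproves the conjectures of Le, Nagel, Nguyen and Römer on regularity and projective dimension.

## 1. Introduction

Let $K$ be a Noetherian ring and fix $c\ge1$. For a finite set $T$ put $A_K(T)=K[x_j:j\in T]$, where each $x_j$ is a column of $c$ variables. Put $A_n=A_K([n])$.

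A sequence of ideals $I_n\subseteq A_n$ is an **Inc-chain** if $\pi(I_m)\subseteq I_n$ for every increasing injection $\pi:[m]\to[n]$. It is a **Sym-chain** if this holds for every injection. For a prime $\mathfrak p\subset A_n$, let $\dim\mathfrak p$ be the transcendence degree of $\kappa(\mathfrak p)$ over $\kappa(\mathfrak p\cap K)$. Over a field this is $\dim A_n/\mathfrak p$.

### Previous results

The best general result I know is the Main Theorem of Draisma, Eggermont and Farooq [DEF]: *for a Sym-chain, the number of $\mathfrak S_n$-orbits on the minimal primes of $I_n$ is eventually a quasipolynomial.* They also bound the number of minimal primes by an exponential function.

More is known in special cases.

- For Sym-chains of squarefree monomial ideals, the orbit count is eventually a polynomial [ABJNP].
- For Inc-chains of edge ideals with $c=1$, the number of minimal primes is eventually linear [HKL].
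- For $c=1$, the equivariantly prime symmetric ideals are classified in [NS].

Problem 7.3 of [JLR] asks about primary decompositions in general Sym- and Inc-chains. Le, Nagel, Nguyen and Römer conjectured that regularity and projective dimension are eventually linear along such chains ([LNNR1, Conjecture 1.1] and [LNNR2, Conjecture 1.3]). Both conjectures are recorded as open in [HKL].

### New results

Let $\mathrm{Min}_n$ be the set of minimal primes of $I_n$. Let $\mathrm{Ass}^*_n$ be the set of contractions to $A_n$ of associated primes of $A_N/I_N$, for all $N\geq n$ and all increasing maps $[n]\to[N]$.

A function is *piecewise quasipolynomial* if its domain can be partitioned by finitely many rational polyhedra so that it agrees with a quasipolynomial on each piece.

**Theorem A.** *Let $(I_n)$ be an Inc-chain over a Noetherian ring. Take $P_n=\mathrm{Min}_n$ for all $n\ge1$, or $P_n=\mathrm{Ass}^*_n$ for all $n\geq 1$.*

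1. *The series $\sum_{n\ge1}\sum_{\mathfrak p\in P_n}s^{\dim\mathfrak p}t^n$ is a finite sum of terms*
$$\frac{s^dt^m}{\prod_{i=0}^m(1-\gamma_i(s)t)},\qquad \gamma_i\in\mathbb N[s].$$
*In particular, there are polynomials $f_1,\dots,f_k$ such that $|P_n|=\sum_{j=1}^k f_j(n)\,j^n$ for $n\gg0$.*

2. *Suppose $(I_n)$ is a Sym-chain. For a partition $\lambda$ of $n$, let $m(\lambda,d)$ be the multiplicity of the Specht module $S^\lambda$ in the rational permutation representation on $\{\mathfrak p\in P_n:\dim\mathfrak p=d\}$. There is a $k$ such that $m(\lambda,d)=0$ whenever $\lambda$ has more than $k$ rows. Moreover, $m(\lambda,d)$ is piecewise quasipolynomial in $(\lambda_1,\dots,\lambda_k,d)$, and $\sum_d m(\lambda,d)$ is piecewise quasipolynomial in $(\lambda_1,\dots,\lambda_k)$.*

The Main Theorem of [DEF] is the last assertion for $P_n=\mathrm{Min}_n$ and $\lambda=(n)$. Our proof does not use it. It rests instead on the following description of associated primes.

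A **palette** over $K$ consists of a homomorphism from $K$ to an algebraically closed field $\Omega$ and a finite family $(Z_a)_{a\in\Sigma}$ of integral closed subschemes of $\mathbb A^c_\Omega$. A word $w:T\to\Sigma$ defines the integral scheme $Z_w=\prod_{j\in T}Z_{w_j}$ and the prime
$$\mathfrak p_w=\ker\big(A_K(T)\to\Omega[Z_w]\big).$$
For example, the minimal primes of $(x_i^d-x_j^d)_{i,j}$ over $\mathbb C$ come from the palette of points $\zeta\theta$, where $\zeta^d=1$ and $\theta$ is transcendental.

**Theorem B.** *Let $M$ be a finitely generated OI-module or FI-module over $(A_n)_n$, for example $M_n=A_n/I_n$ for an Inc-chain. There are finitely many palettes such that every associated prime of every $M_n$ is $\mathfrak p_w$ for a word $w$ in one of them.*

For a Sym-chain, the number of orbits of associated primes is therefore bounded by a polynomial. However, $\mathrm{Ass}_n^*$ cannot be replaced by $\mathrm{Ass}(A_n/I_n)$ in Theorem A.

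**Theorem C.** *Let $K$ be any field.*

1. *There is a Sym-chain such that, for every $n\ge1$, the ideal $I_n$ has exactly $2n$ orbits of minimal primes and $\lceil(2-\sqrt2)n\rceil$ orbits of embedded primes.*

2. *There is a Sym-chain of homogeneous ideals, with $c=10$, such that for $n\ge1$*
$$\big(\operatorname{pd}A_n/I_n,\ \operatorname{reg}A_n/I_n\big)=\begin{cases}(10n-1,\ n)&n\text{ odd},\\(10n,\ n+1)&n\text{ even}.\end{cases}$$
*Hence both conjectures of Le, Nagel, Nguyen and Römer are false over every field.*

**Sources of ideas.** Induction on leading monomials of monic one-column equations comes from the Shift Theorem of [DEF]. Our determinants play the role of the discriminants in [NS]. Formal languages were applied to equivariant Hilbert series in [SS, KLS]. Lemma 6 uses standard ideas of Simon [Si] and Schützenberger [Sch]. Torsion line bundles and abelian surfaces are known sources of periodic and irrational asymptotics [CS, Cu].

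## 2. Proof of Theorem B

We use two standard facts about a homomorphism $R\to R'$ of Noetherian rings.

- **(F1)** For an $R'$-module $N$, the set $\mathrm{Ass}_RN$ consists of the contractions of the primes in $\mathrm{Ass}_{R'}N$ [St, Tag 05DZ].
- **(F2)** If $R'$ is flat over $R$ and $N$ is an $R$-module, then $\mathrm{Ass}_{R'}(R'\otimes_R N)=\bigcup_{\mathfrak p\in\mathrm{Ass}N}\mathrm{Ass}_{R'}(R'/\mathfrak pR')$ [Ma, Theorem 23.2].

### 2.1. Modules with several blocks

A *block set* is a tuple $T=(T_1,\dots,T_r)$ of finite totally ordered sets, which we identify with their concatenation. Morphisms are tuples of increasing injections.

In this section, a *module over $K$* is a finitely generated functor $M$ on block sets with a fixed number $r\ge0$ of blocks. Each $M(T)$ is an $A_K(T)$-module, and a morphism $\sigma$ acts semilinearly with respect to $x_j\mapsto x_{\sigma(j)}$. For $r=1$ these are the finitely generated OI-modules. Finitely generated FI-modules restrict to such modules.

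**Every module is Noetherian.** For $r=0$ this is clear, and for $r=1$ it is [NR, Theorem 6.15]. For $r>1$, define $M^\sharp(S)=\bigoplus_D M(S\setminus D)$. Here $D$ ranges over the $(r-1)$-subsets of the ordered set $S$, its elements cut $S\setminus D$ into $r$ blocks, and the columns indexed by $D$ act as zero. Then $M^\sharp$ is a finitely generated OI-module. Since $\sharp$ preserves strict inclusions, $M$ is Noetherian.

Call $M$ **tame** if finitely many palettes give all associated primes of all $M(T)$. Submodules and extensions of tame modules are tame. By (F1), a module is also tame if it embeds in a tame module over a Noetherian $K$-algebra. Modules with no blocks are tame, because they have only finitely many associated primes.

Suppose $N$ is generated by one element $m\in N(S)$. Order the morphisms $S\to T$ by declaring $\sigma'<\sigma$ if $\sigma'(s)<\sigma(s)$ at the last $s$ where they differ. Put
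$$J_\sigma=\Big\{a\in A_K(T): a\,\sigma(m)\in\sum_{\sigma'<\sigma}A_K(T)\,\sigma'(m)\Big\}.$$
The image of $\sigma$ cuts each $T_i$ into $|S_i|+1$ possibly empty *gaps*. Giving $(T,\sigma)$ is equivalent to giving the block set $G$ of gaps. We have $A_K(T)=A_{K'}(G)$, where $K'=A_K(S)$.

Composition with a morphism preserves the order on the $\sigma$. Hence
$$(\operatorname{gr}N)(G)=A_K(T)/J_\sigma$$
defines a module over $K'$. It is generated at the empty block set.

**Lemma 1.** *If $\operatorname{gr}N$ is tame, then so is $N$.*

*Proof.* The module $N(T)$ has a finite filtration with factors $A_K(T)/J_\sigma$. Turn each palette over $K'$ into a palette over $K$ by adding the points of $\Omega^c$ that are the images of the columns $x_s$, $s\in S$. These palettes give all associated primes of the factors. ∎

**Lemma 2.** *Given $M$, there are finitely many modules over residue fields $\kappa$ of $K$ whose tameness implies that of $M$. Each is a quotient of a finite direct sum of copies of $M\otimes_K\kappa$.*

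*Proof.* First, $\bigcup_T\mathrm{Ass}_KM(T)$ is finite. If $M\neq0$, choose a nonzero element whose annihilator in $K$ is maximal. Every nonzero element of the submodule it generates has that same annihilator. Repeat with the quotient. This process stops because $M$ is Noetherian.

Fix $\mathfrak q$ in this finite set, and let $U\subseteq M_{\mathfrak q}$ be the submodule killed by $\mathfrak q$. The Rees module $\bigoplus_e\mathfrak q^eM_{\mathfrak q}$ is a module, in our sense, over the Noetherian ring $\bigoplus_e\mathfrak q^eK_{\mathfrak q}$. Its submodule $\bigoplus_e(U\cap\mathfrak q^eM_{\mathfrak q})$ is finitely generated and is killed by the part of that ring of positive degree. So $U\cap\mathfrak q^eM_{\mathfrak q}=0$ for some $e$ independent of $T$.

An associated prime of $M(T)$ lying over $\mathfrak q$ is associated to $U(T)$. It is therefore associated to $(\mathfrak q^aM_{\mathfrak q}/\mathfrak q^{a+1}M_{\mathfrak q})(T)$ for some $a<e$. By (F1), these quotients are the required modules. ∎

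**Lemma 3.** *Let $K$ be a field, $W$ a tame module, and $Q_1,\dots,Q_\ell$ quotients of the one-column ring $K[x]$. Then the following module is tame:*
$$Q\boxtimes W:\ (T_1,\dots,T_\ell,T')\longmapsto Q_1^{\otimes T_1}\otimes\dots\otimes Q_\ell^{\otimes T_\ell}\otimes W(T').$$

*Proof.* Write $R=\bigotimes_iQ_i^{\otimes T_i}$. By (F2), each associated prime in question is associated to $R\otimes_K A_K(T')/\mathfrak p_w$ for some $\mathfrak p_w\in\mathrm{Ass}\,W(T')$. This ring embeds in $R\otimes_K\Omega[Z_w]$.

Products of integral varieties over $\Omega$ are integral. Repeated use of (F2) thus shows that the associated subvarieties of $R\otimes_K\Omega[Z_w]$ are products of $Z_w$ with associated subvarieties of the rings $Q_i\otimes_K\Omega$. Add the latter subvarieties to each palette for $W$, and apply (F1). ∎

### 2.2. The induction

Fix a monomial order on $K[x]$. Let $E$ be a monomial ideal, viewed as a possibly empty set of monomials. Block $i$ of $M$ **has type $E$** if every element of $E$ is the leading monomial of a monic $g\in K[x]$ such that $g(x_j)M(T)=0$ for all $T$ and all $j\in T_i$. Every block has type $\emptyset$. We keep track of one chosen type for each block.

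For monomials $f_1<\dots<f_v$ and a set $C=\{j_1<\dots<j_v\}$, put
$$\delta(C)=\det\big(f_a(x_{j_b})\big)_{a,b}.$$
Block $i$, of type $E$, is **thin of size $v$** if there are such monomials outside $E$ with $\delta(C)M(T)=0$ for all $T$ and all $v$-subsets $C\subseteq T_i$. Size $0$ forces $M=0$.

Types and thinness pass to subquotients, direct sums of copies and base changes. They also pass from a block of $N$ to its gaps in $\operatorname{gr}N$.

By Dickson's lemma, each $E$ can be assigned an ordinal *rank* that strictly decreases when $E$ strictly increases. We prove the following by induction on $\rho$, for all $K$ and all numbers of blocks:

> Every module whose blocks have types of rank at most $\rho$ is tame.

This implies Theorem B. From now on all types have rank at most $\rho$. By induction, a module is tame if all its types have smaller rank.

**Step 1. If every block of rank $\rho$ is thin, then $M$ is tame.**

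We induct on the sum of the sizes of the blocks of rank $\rho$. We may assume $M\ne0$ and that such a block $i$ exists. Let $f_1<\dots<f_v$ be its monomials, so $v\geq1$. Put
$$K'=K[\xi_1,\dots,\xi_{v-1}],\qquad g=f_v+\sum_{a<v}\xi_af_a,$$
$$M'(T)=M(T)[\xi]\Big/\sum_{j\in T_i}g(x_j)M(T)[\xi].$$
In the module $M'$ over $K'$, the type of block $i$ can be enlarged by $f_v$. So $M'$ is tame by induction. It remains to show that $U=\ker(M\to M')$ is tame.

Let $\delta'$ be the determinant for $f_1,\dots,f_{v-1}$. Let $\mathfrak d(T)$ be the ideal generated by the $\delta'(C)$ for all $(v-1)$-subsets $C\subseteq T_i$. We claim that $\mathfrak d^eU=0$ for some $e$. This suffices, because block $i$ of each $\mathfrak d^aU/\mathfrak d^{a+1}U$ is thin of size $v-1$.

Let $m\in U(S)$ be one of finitely many generators. Write $m=\sum_{j\in S_i}g(x_j)m_j(\xi)$, and choose $e\geq1$ larger than all degrees of the $m_j$. Apply any $\sigma:S\to T$ and homogenise with a new variable $\xi_v$. This gives
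$$\xi_v^e\,\sigma(m)=\sum_{j\in T_i}\Big(\sum_{a=1}^v\xi_af_a(x_j)\Big)\widetilde m_j,\tag{1}$$
where the $\widetilde m_j$ are forms of degree $e-1$ with coefficients in $M(T)$.

For a $(v-1)$-subset $C\subseteq T_i$, let $\mu(C)$ be the vector of signed maximal minors of $(f_a(x_j))_{a\le v,\,j\in C}$, with signs chosen so that $\mu_v(C)=\delta'(C)$. Modulo the annihilator of $M(T)$, thinness gives
$$\sum_a\mu_a(C)f_a(x_j)=0\qquad(j\in T_i).\tag{2}$$
Thus $\mu(C')$ solves the linear system indexed by $j\in C$. Cramer's rule yields
$$\mu_a(C)\mu_b(C')=\mu_b(C)\mu_a(C').\tag{3}$$

Choose any $(v-1)$-subsets $C_1,\dots,C_e$ of $T_i$. By (3), the rule
$$\xi_{a_1}\cdots\xi_{a_e}\,y\longmapsto\mu_{a_1}(C_1)\cdots\mu_{a_e}(C_e)\,y\qquad(y\in M(T))$$
gives a well-defined $A_K(T)$-linear map on forms of degree $e$. By (2), it kills the right side of (1). Hence $\delta'(C_1)\cdots\delta'(C_e)\sigma(m)=0$. Taking the largest $e$ over all generators proves the claim.

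**Step 2. If $M$ is generated at the empty block set, then $M$ is tame.**

Suppose that all blocks after the first $\ell$ are thin, renumbering the blocks if necessary. We induct on $\ell$. The case $\ell=0$ follows from Step 1. By Lemma 2 we may assume that $K$ is a field, since the modules in that lemma satisfy the same hypotheses.

For $i\le\ell$, let $\mathfrak a_i$ be the ideal of all $g\in K[x]$ such that $g(x_j)M(T)=0$ for all $T$ and $j\in T_i$. Put $Q_i=K[x]/\mathfrak a_i$. The standard monomials of $\mathfrak a_i$ form a basis of $Q_i$, and they lie outside the type of block $i$.

Put $W(T')=M(\emptyset,\dots,\emptyset,T')$. There is a surjection $Q\boxtimes W\to M$. Choose finitely many nonzero generators of its kernel. Expand them in tensor products of standard monomials, with coefficients in $W$. Let $W'\subseteq W$ and $M'\subseteq M$ be the submodules generated by these coefficients.

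The kernel lies in $Q\boxtimes W'$, so
$$M/M'\cong Q\boxtimes(W/W').$$
This is tame by Step 1 and Lemma 3. The module $M'$ has a finite filtration in which each factor $N$ is generated by the image of one coefficient $y$ of one chosen generator $u$. It suffices to show that each such $N$ is tame.

Say $u$ lies over the block set $T^0$. For $i\le\ell$ put $d_i=|T_i^0|$. If $d_i>0$, let $\delta_i$ be the determinant for the $v_i\ge1$ standard monomials that occur in block $i$ of $u$.

For $\alpha\in\mathbb N^\ell$ with $\alpha_i\le d_i$, define a block set $S^\alpha$ as follows. For $i\le\ell$, its $i$th block consists of consecutive groups $C_{i,1}<\dots<C_{i,\alpha_i}$ of size $v_i$. Its other blocks are those of $T^0$. Let $N_\alpha\subseteq N$ be generated by
$$m_\alpha=\prod_{i\le\ell}\prod_{t\le\alpha_i}\delta_i(C_{i,t})\cdot y\in N(S^\alpha).$$
Then $N_0=N$ and $N_{\alpha+e_i}\subseteq N_\alpha$, where $e_i$ is the $i$th unit vector.

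We also have $N_d=0$. Indeed, each choice of one element from every group of $S^d$ defines a morphism $T^0\to S^d$. Applying it to $u$ gives a linear relation in $M(S^d)$ among the coefficients of $u$. The matrix of this system of relations is the tensor product of the matrices defining the $\delta_i(C_{i,t})$. Multiplying by the tensor product of their adjugates gives $m_d=0$.

It remains to treat $\overline N=N_\alpha/N_{\alpha+e_i}$ for $\alpha_i<d_i$. Form $\operatorname{gr}\overline N$ using the generator $m_\alpha$. The following gaps of a morphism $\sigma:S^\alpha\to T$ are thin.

- *All gaps in blocks after the first $\ell$.* They inherit thinness.

- *All gaps but the last in a block $h\le\ell$.* Such a gap immediately precedes an element of some $\sigma(C_{h,t})$. Let $C$ be a $v_h$-subset of the gap. Redefine $\sigma$ on $C_{h,t}$ to be the increasing bijection onto $C$. The result is a morphism $\sigma'<\sigma$, and
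$$\delta_h(C)\,\sigma(m_\alpha)=\delta_h(\sigma C_{h,t})\,\sigma'(m_\alpha).$$
Hence $\delta_h(C)\in J_\sigma$.

- *The last gap in block $i$.* For a $v_i$-subset $C$ of this gap, $\delta_i(C)\sigma(m_\alpha)$ lies in $N_{\alpha+e_i}$.

Only $\ell-1$ gaps remain. Since $\operatorname{gr}\overline N$ is generated at the empty block set, it is tame by induction. Lemma 1 completes Step 2.

Finally, an arbitrary module has a finite filtration whose factors $N$ each have one generator. Step 2 applies to each $\operatorname{gr}N$, and Lemma 1 completes the proof of Theorem B. ∎

## 3. Proof of Theorem A

Apply Theorem B to $(A_n/I_n)_n$. Let $\Sigma$ be the disjoint union of the alphabets of the palettes, and order it totally. Whenever we write $\mathfrak p_w$, the word $w$ is nonempty and uses a single palette. A *subword* means a subsequence.

Projections of products of varieties are dominant, so
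$$\mathfrak p_w\cap A_K(S)=\mathfrak p_{w|S}.\tag{4}$$
Thus every member of $P_n$ is some $\mathfrak p_w$. Moreover, each of the conditions
$$I_n\subseteq\mathfrak p_w,\qquad \mathfrak p_w\in\mathrm{Ass}^*_n,\qquad \mathfrak p_{w'}\subseteq\mathfrak p_w,\qquad \mathfrak p_{w'}=\mathfrak p_w\tag{5}$$
persists when positions are deleted. Here $n$ is the length of the words, and we delete the same positions from $w$ and $w'$.

### 3.1. Dimension and minimality

Put $\varepsilon(w)=\dim\mathfrak p_w-\sum_j\dim Z_{w_j}$.

**Lemma 4.** *The function $\varepsilon$ is nonnegative and bounded, and it does not increase on passing to subwords. There is an $N_0\ge1$ such that $\varepsilon(w|S)=\varepsilon(w)$ whenever $S$ contains the first $N_0$ occurrences of each letter, or all occurrences if there are fewer.*

*Proof.* It suffices to treat one palette. Let $\kappa\subseteq\Omega$ be the fraction field of the image of $K$. Choose a finitely generated extension $F\subseteq\Omega$ of $\kappa$ over which all $Z_a$ are defined. Let $\eta$ be the tuple of coordinate functions in the function field of $Z_w$. Computing $\operatorname{trdeg}_\kappa F(\eta)$ in two ways gives
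$$\varepsilon(w)=\operatorname{trdeg}_\kappa F-\operatorname{trdeg}_{\kappa(\eta)}F(\eta).$$
This proves the first sentence of the lemma.

The value $\varepsilon(w)$ depends only on the letter counts of $w$. By Dickson's lemma, each of the finitely many distinct sets $\{\varepsilon\ge e\}$ has finitely many minimal count vectors. Take $N_0$ to bound all their entries. ∎

Call the first $N_0$ occurrences of each letter *early*, and all other positions *late*.

**Lemma 5.** *Let $S$ be the set of early positions of a word $w$ of length $n$. If $\mathfrak q\subsetneq\mathfrak p_w$ is prime, then $\mathfrak q\cap A_K(S\cup\{j\})\ne\mathfrak p_{w|S\cup\{j\}}$ for some $j\in[n]$.*

*Proof.* Suppose equality holds for every $j$. Then $\mathfrak q$ and $\mathfrak p_w$ have the same contractions to $K$ and to $A_K(S)$. By Lemma 4, in $\kappa(\mathfrak q)$ each column $j\notin S$ has transcendence degree $\dim Z_{w_j}$ over $\kappa(\mathfrak p_{w|S})$. Hence
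$$\dim\mathfrak q\le\dim\mathfrak p_{w|S}+\sum_{j\notin S}\dim Z_{w_j}=\dim\mathfrak p_w.$$
This is impossible for a strict inclusion of primes in one fibre over $\operatorname{Spec}K$. ∎

### 3.2. A normal form for the primes

For words over a finite alphabet $\Delta$, write $u\sim_Nv$ if they have the same subwords of length at most $N$. This equivalence relation is compatible with concatenation. A set of words is *testable* if it is a union of $\sim_N$-classes for some $N\geq1$.

Testable sets are closed under Boolean operations. By Higman's lemma, a set closed under taking nonempty subwords has finitely many minimal excluded nonempty words. Such a set is therefore testable.

A *product* is a set of words $\Gamma_0^*b_1\Gamma_1^*\cdots b_m\Gamma_m^*$ with $b_i\in\Delta$ and $\Gamma_i\subseteq\Delta$. It is *unambiguous* if each of its words has only one factorisation of this form.

**Lemma 6.** *Let $L$ be testable. Let $D$ be a set of triples $(u,a,v)\in\Delta^*\times\Delta\times\Delta^*$ whose membership depends only on $a$ and the $\sim_N$-classes of $u$ and $v$. Then the words of $L$ having no factorisation $uav$ with $(u,a,v)\in D$ form a finite disjoint union of unambiguous products.*

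*Proof.* Enlarge $N$ so that $L$ is a union of $\sim_N$-classes. Call the displayed position in $uav$ a *break* if $ua\not\sim_Nu$ or $av\not\sim_Nv$. The set of short subwords grows monotonically along prefixes, and also along suffixes. So the number of breaks in a word is bounded.

Fix one of the finitely many words $b=b_1\cdots b_m$ that occur as the sequence of letters at the breaks. Put
$$\Gamma_i=\{a:\ b_{\le i}\,a\sim_Nb_{\le i}\ \text{ and }\ a\,b_{>i}\sim_Nb_{>i}\}.$$
By induction on length, every prefix or suffix of a word is equivalent to the subword of breaks that it contains. So every word with break sequence $b$ lies in $\Gamma_0^*b_1\cdots b_m\Gamma_m^*$. Conversely, the same induction shows that in any factorised word of this product, the displayed $b_i$ are exactly the breaks. These products are therefore unambiguous and partition $\Delta^*$.

Every word in the product is equivalent to $b$. At the position $b_i$, its triple is equivalent to $(b_{<i},b_i,b_{>i})$. At a letter $a$ in the factor $\Gamma_i^*$, its triple is equivalent to $(b_{\le i},a,b_{>i})$.

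Discard the product if $b\notin L$ or if a triple of the first kind lies in $D$. Otherwise remove from each $\Gamma_i$ the letters whose triple lies in $D$. The remaining products have the required union. ∎

**Proof of Theorem A(1).** Let $\Delta=\Sigma\times\{\text{early},\text{late}\}$. A word over $\Delta$ is marked correctly exactly when the following hold for each $a\in\Sigma$:

- no late $a$ precedes an early $a$;
- there are at most $N_0$ early copies of $a$;
- if a late $a$ occurs, then there are $N_0$ early copies.

These conditions are testable.

First take $P_n=\mathrm{Min}_n$, and fix a value $e$ of $\varepsilon$. Let $L$ consist of the correctly marked words with $I_n\subseteq\mathfrak p_w$ and $\varepsilon(w)=e$. It is testable by (5) and Lemma 4.

For any marked word $w$ from one palette, let $S$ be the set of positions marked early. Call a position $j$ *bad* if one of the following holds.

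(i) There is a word $w'$ with $\mathfrak p_{w'}=\mathfrak p_w$, with $w'_l=w_l$ for $l<j$, and with $w'_j<w_j$.

(ii) There is a prime $\mathfrak q$ with $I_n\subseteq\mathfrak q\subseteq\mathfrak p_w$ and $\mathfrak q\cap A_K(S\cup\{j\})\ne\mathfrak p_{w|S\cup\{j\}}$.

Both conditions persist when late positions other than $j$ are deleted. Encode $(w,j)$ by underlining position $j$, and let $D_h$ be the set of encoded bad pairs with exactly $h$ early letters. Then $D_h$ is the intersection of its subword closure with the set of words having one underlined letter and $h$ early letters. So $D_h$ is testable. Lemma 6 therefore applies to $L$ and $D=\bigcup_{h\le N_0|\Sigma|}D_h$.

A word has no position satisfying (i) exactly when it is the lexicographically least word for its prime. By Lemma 5, a word in $L$ has no position satisfying (ii) exactly when its prime is minimal over $I_n$.

Letting $e$ vary, we conclude that $w\mapsto\mathfrak p_w$ is a bijection from a finite disjoint union of unambiguous products onto $\bigsqcup_{n\geq1}P_n$. Moreover, $\varepsilon$ is constant on each product.

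For $P_n=\mathrm{Ass}^*_n$ the same conclusion holds. In the definition of $L$, replace $I_n\subseteq\mathfrak p_w$ by $\mathfrak p_w\in\mathrm{Ass}^*_n$, and use only condition (i).

Each product contributes a term of the stated form, with
$$d=e+\sum_i\dim Z_{b_i},\qquad \gamma_i(s)=\sum_{a\in\Gamma_i}s^{\dim Z_a}.$$
Setting $s=1$ and taking partial fractions gives the formula for $|P_n|$. ∎

### 3.3. The permutation representation

Call a subset of $\mathbb N^r$ *definable* if it is first-order definable in $(\mathbb N,+,\le)$. Downward closed sets are definable by Dickson's lemma. We use the following theorem of Woods [Wo]: if a definable subset of $\mathbb N^r\times\mathbb N^q$ has finite fibres over $\mathbb N^r$, then the size of the fibre is piecewise quasipolynomial.

**Proof of Theorem A(2).** Put $k=\max(1,|\Sigma|)$. Each orbit of primes is an equivariant image of an orbit of words. By Young's rule, only partitions with at most $k$ rows occur.

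Let $\mu\in\mathbb N^k$ have sum $n\ge1$. Cut $[n]$ into intervals of lengths $\mu_1,\dots,\mu_k$, and let $\mathfrak S_\mu$ be the corresponding Young subgroup. Counting letters in each interval identifies $\mathfrak S_\mu$-orbits of words with matrices $u\in\mathbb N^{k\times\Sigma}$ with row sums $\mu$. Similarly, orbits of pairs $(w',w)$ correspond to arrays in $\mathbb N^{k\times\Sigma\times\Sigma}$. The matrices of $w'$ and $w$ are marginal sums of this array.

Now let $\mu$ vary. After adding the zero vector, each condition in (5) describes a downward closed set of matrices or arrays. So each is definable. The strict inclusion $\mathfrak p_{w'}\subsetneq\mathfrak p_w$ is then definable too.

A prime $\mathfrak p_w\supseteq I_n$ is minimal exactly when no word $w'$ satisfies $I_n\subseteq\mathfrak p_{w'}\subsetneq\mathfrak p_w$. Thus $\mathfrak p_w\in P_n$ is a definable condition on $u$, for either choice of $P_n$. By Lemma 4, $\dim\mathfrak p_w=d$ is a definable condition on $(u,d)$.

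Two matrices give the same $\mathfrak S_\mu$-orbit of primes exactly when they are the marginals of an array with $\mathfrak p_{w'}=\mathfrak p_w$. This equivalence relation is definable, and so is the property of being lexicographically least in a class.

Let $h(\mu,d)$ be the number of $\mathfrak S_\mu$-orbits on $d$-dimensional primes in $P_n$. It counts these least representatives, so Woods's theorem shows that it is piecewise quasipolynomial. Frobenius reciprocity and the Jacobi–Trudi identity give
$$m(\lambda,d)=\sum_{\pi\in\mathfrak S_k}\operatorname{sgn}(\pi)\,h\big((\lambda_i-i+\pi(i))_{i=1}^k,\ d\big),$$
where terms with a negative entry are zero. Hence $m(\lambda,d)$ is piecewise quasipolynomial. Omitting the dimension condition proves the assertion for $\sum_dm(\lambda,d)$. ∎

## 4. Proof of Theorem C

Let $Y$ be a geometrically integral projective variety over a field $K$. Choose a line bundle $\mathcal H$ such that $H^0(\mathcal H)^{\otimes d}\to H^0(\mathcal H^{d})$ is surjective for all $d$. Put $\mathcal E=\mathcal H^{\oplus r}$ and $V=H^0(\mathcal E)$. Then
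$$V^{\otimes d}\longrightarrow H^0(\mathcal E^{\otimes d})\quad\text{is surjective for all }d.\tag{6}$$
For a line subbundle $\mathcal L\subseteq\mathcal E$, define
$$\mathcal N_{\mathcal L}=\mathcal E[z]/z\mathcal L[z]=\mathcal E\oplus z(\mathcal E/\mathcal L)\oplus z^2(\mathcal E/\mathcal L)\oplus\cdots.$$
Let $\mathcal Q_{\mathcal L}=\mathcal O_Y[z]\oplus\mathcal N_{\mathcal L}$ be the sheaf of algebras in which $\mathcal N_{\mathcal L}$ has square zero. The polynomial ring $B=\operatorname{Sym}(V)[z]$ maps to $H^0(\mathcal Q_{\mathcal L})$. Tensor products of sheaves are taken over $\mathcal O_Y$, and $z_j$ denotes $z$ in the $j$th factor.

### 4.1. Irrationally many embedded primes

Let $Y$ be the square of an elliptic curve. Let $F_1,F_2$ be the two fibres through the origin, and let $\Delta$ be the diagonal. Put
$$D_1=F_1+2F_2,\qquad D_2=\Delta-F_1-F_2,\qquad \mathcal L_i=\mathcal O(D_i).$$
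Then $D_1$ is ample, $D_1^2=4$, $D_1D_2=0$ and $D_2^2=-2$.

Choose $\mathcal H$ so ample that (6) holds and both $\mathcal H\otimes\mathcal L_i^{-1}$ are globally generated. For $r$ large, both $\mathcal L_i$ are then subbundles of $\mathcal E$.

Put $\mathcal Q=\mathcal Q_{\mathcal L_1}\times\mathcal Q_{\mathcal L_2}$. Map $B[y]$ to $H^0(\mathcal Q)$ by sending $y$ to $(0,1)$. Define
$$I_n=\ker\Big(B[y]^{\otimes n}\to H^0\big(\mathcal Q^{\otimes n}/(z_iz_j:i\ne j)\big)\Big).$$
These maps are compatible with all injections of index sets, so $(I_n)$ is a Sym-chain.

The idempotents $y_j$ split $A_n/I_n$ into standard graded rings $R_w$, indexed by $w\in\{1,2\}^n$. Modulo nilpotents, each $R_w$ is $K[z_1,\dots,z_n]/(z_iz_j:i\ne j)$. So the minimal primes are indexed by pairs $(w,j)$, and they form $2n$ orbits.

Since $\dim R_w=1$, its only possible embedded prime is its homogeneous maximal ideal. That ideal is associated exactly when some nonzero element is killed by all $z_j$.

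The ring $R_w$ is graded by monomials in the $z_j$, and $z_j$ acts injectively in degree $z_j^a$ for $a\ge1$. An element killed by all $z_j$ must therefore have $z$-degree zero. In that degree, the common kernel of the $z_j$ on $(\mathcal O\oplus\mathcal E)^{\otimes n}$ is $\bigotimes_j\mathcal L_{w_j}$. By (6), all sections of this line bundle lie in $R_w$.

Thus orbits of embedded primes correspond to pairs $(a,b)\in\mathbb N^2$ with $a+b=n$ such that $D=aD_1+bD_2$ has a nonzero section. We have $D^2=4a^2-2b^2\ne0$.

- If $D^2<0$, there is no section, because effective divisors on an abelian surface are nef.
- If $D^2>0$, then $DD_1=4a>0$, so $h^2(D)=h^0(-D)=0$. Riemann–Roch gives $h^0(D)\ge D^2/2>0$.

The condition is therefore $b<\sqrt2\,a$, or equivalently $0\le b<(2-\sqrt2)n$. This proves Theorem C(1).

An integer-valued quasipolynomial of linear growth has rational slope on each residue class. So neither the embedded primes nor all associated primes have an eventually quasipolynomial orbit count. ∎

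### 4.2. Periodic projective dimension and regularity

Let $Y$ be an elliptic curve with origin $O$ and a rational point $P$ of order two. One can take $y^2=x^3-x$ if $\operatorname{char}K\ne2$, and $y^2+xy=x^3+1$ otherwise. Put
$$\mathcal L=\mathcal O(P-O),\qquad \mathcal H=\mathcal O(3O),\qquad r=3.$$
Plane cubics are projectively normal, so (6) holds. A basis of $H^0(\mathcal H\otimes\mathcal L^{-1})$ embeds $\mathcal L$ as a subbundle of $\mathcal E$. Since $\dim V=9$, the ring $B$ has ten variables.

Give $z$ and $\mathcal E$ degree one, and define
$$I_n=\ker\big(B^{\otimes n}\to H^0(\mathcal Q_{\mathcal L}^{\otimes n})\big).$$
This is a Sym-chain of homogeneous ideals. As a module over $K[z_1,\dots,z_n]$,
$$H^0(\mathcal Q_{\mathcal L}^{\otimes n})=\bigoplus_{S\subseteq[n]}H^0(\mathcal N_{\mathcal L}^{\otimes S})\otimes_KK[z_j:j\notin S].\tag{7}$$

For $d\ge1$, we compute the minimal free resolution of $N_d=H^0(\mathcal N_{\mathcal L}^{\otimes d})$ over $R=K[z_1,\dots,z_d]$. Tensor together the $d$ complexes $\mathcal L[z_j]\xrightarrow{z_j}\mathcal E[z_j]$. Their terms and cokernels are flat over $\mathcal O_Y$. We obtain a resolution $\mathcal C_\bullet$ of $\mathcal N_{\mathcal L}^{\otimes d}$ with linear differentials and
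$$\mathcal C_i\cong\big(\mathcal L^{i}\otimes\mathcal E^{\otimes(d-i)}\big)^{\oplus\binom di}\otimes_KR(-d-i),\qquad0\le i\le d,$$
where the shift records the total degree.

For $i<d$, the bundle here is a sum of line bundles of positive degree. Hence $H^0(\mathcal C_i)\ne0$ and $H^1(\mathcal C_i)=0$. For $i=d$, the bundle is $\mathcal L^d$.

**Suppose $d$ is odd.** Then $\mathcal L^d$ is nontrivial of degree zero and has no cohomology. So $H^0(\mathcal C_\bullet)$ is a linear free resolution of $N_d$ of length $d-1$. Thus
$$\operatorname{pd}_RN_d=d-1,\qquad\operatorname{reg}N_d=d.$$

**Suppose $d$ is even.** Then $\mathcal L^d$ is trivial, so $H^0(\mathcal C_d)\cong H^1(\mathcal C_d)\cong R(-2d)$. The sheaf $\mathcal Z=\mathcal C_{d-1}/\mathcal C_d$ has no higher cohomology. We obtain exact sequences
$$0\to H^0(\mathcal Z)\to H^0(\mathcal C_{d-2})\to\dots\to H^0(\mathcal C_0)\to N_d\to0,$$
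$$0\to H^0(\mathcal C_d)\to H^0(\mathcal C_{d-1})\to H^0(\mathcal Z)\to R(-2d)\to0.$$
The last surjection splits. So $N_d$ has a free resolution consisting of $H^0(\mathcal C_\bullet)$ together with one extra summand $R(-2d)$ in homological degree $d-1$. Nothing maps into this summand, and its differential has quadratic entries. The resolution is therefore minimal, and
$$\operatorname{pd}_RN_d=d,\qquad\operatorname{reg}N_d=d+1.$$

In both cases $N_d$ is generated by $H^0(\mathcal E^{\otimes d})$. By (6), the ring $A_n/I_n$ is the whole module (7). It is finite over $K[z_1,\dots,z_n]$. Depth and regularity are determined by local cohomology, so both may be computed over this subring.

Taking the maxima of the projective dimensions and regularities of the summands of (7), we obtain
$$\big(\operatorname{depth}A_n/I_n,\ \operatorname{reg}A_n/I_n\big)=\begin{cases}(1,\ n)&n\text{ odd},\\(0,\ n+1)&n\text{ even}.\end{cases}$$
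The Auslander–Buchsbaum formula over $A_n$, which has $10n$ variables, completes the proof of Theorem C(2). ∎
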